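\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zloc}{Z_{\rm loc}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Selection under a general fitness function]{Free boundary problems and hydrodynamic limits for particle systems with selection in $\R^d$ under a general fitness function}
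\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusing particles in $\R^d$ that branch, are injected, and are removed where a continuous fitness function $F$ is smallest. We show that the weak free boundary formulation, introduced by Atar for $d=1$ and $F(x)=x$, is well posed and identifies the hydrodynamic limit in every dimension. No symmetry of $F$ is needed, and the injected and removed masses may be singular or discontinuous in time. The one structural hypothesis excludes ties in fitness. In the absence of injection it holds for all Morse functions when $d\ge2$, and for real analytic $F$ it is also necessary for uniqueness. Without it the hydrodynamic limit can fail to exist. In particular, we obtain the limit of the $N$-particle branching Brownian motion with a general fitness function that was predicted by Berestycki, Brunet, Nolen and Penington. Uniqueness follows from a contraction in total variation, which takes the place of the barrier method.
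\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The $N$-particle branching Brownian motion ($N$-BBM) is a model of natural selection that goes back to \cite{BDMM,Mai}. In its multidimensional form \cite{BZ}, $N$ Brownian particles in $\R^d$ branch at rate $1$, and each branching triggers the removal of the particle at which a given continuous function $F:\R^d\to\R$, the fitness, is smallest. Berestycki, Brunet, Nolen and Penington \cite{BBNP1} predicted that the hydrodynamic limit (HDL) solves the following free boundary problem (FBP) for a pair $(u,\ell)$:
\begin{equation}\label{fbp}
\begin{cases}
\partial_tu=\frac12\Delta u+u & \text{on }\{F(x)>\ell_t\},\\
u=0 & \text{on }\{F(x)\le\ell_t\},\\
u\ge0 \text{ is continuous and } \int u(x,t)dx=1 & t>0,\\
u(x,t)dx\to\xi_0(dx) & t\downarrow0.
\end{cases}
\end{equation}
This is known for $d=1$, $F(x)=x$ \cite{DFPS,BBP}, and for $F(x)=-|x|$ in any dimension \cite{BBNP1,BBNP2}. In both cases the fitness of a particle is a one-dimensional diffusion, and the proofs rest on the stochastic order that such a diffusion preserves. For general $F$ this order is lost. The HDL for fitness functions that allow no reduction to one dimension is posed as an open question in \cite{A26}.

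In a different direction, Atar \cite{A25} allowed the population size to vary, through injections and removals at time dependent rates. The free boundary can then be very irregular. He proposed a weak formulation from which it is absent, and proved that this formulation has a unique solution, equal to the HDL. That theorem concerns $d=1$ and $F(x)=x$. It requires the cumulative removal to be absolutely continuous and H\"older, and the cumulative injection to be H\"older, with exponent above $1/2$ unless injection has a bounded spatial density.

Our first goal is to extend the theorem of \cite{A25} to $\R^d$ and general $F$, with these regularity conditions removed. This includes the $N$-BBM. Our second goal is to find out for which $F$ such a theorem can be true.

\subsection{Injection-branching-selection and weak formulation}

Particles diffuse in $\R^d$ and branch at rate $\kappa\ge0$. Macroscopically, mass is injected according to a space-time measure $\alpha$, and mass $J_t$ is removed by time $t$. The unknowns are the mass distribution $\xi_t$ and the space-time measure $\beta$ of removals. With $\calL$ the generator of the motion plus $\kappa$, the formulation of \cite{A25} becomes
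\begin{equation}\label{weak}
\begin{cases}
(i)\quad \partial_t\xi-\calL^*\xi=\alpha-\beta, \text{ with initial condition }\xi_0,\\
(ii)\quad \beta\big(\{(x,t):\xi_t(F<F(x))>0\}\big)=0,\\
(iii)\quad \beta(\R^d\times[0,t])=J_t,\quad t\ge0.
\end{cases}
\end{equation}
The complementarity condition (ii) says that mass is removed only where no less fit mass is present.

Theorem \ref{main} states that \eqref{weak} has a unique solution, that this solution is the HDL, and that it depends contractively on the data in total variation. The hypothesis on $F$ is that it takes distinct values at its approximate local minimizers, outside a polar set. Theorem \ref{nbbm} specializes to the $N$-BBM and gives conditions under which the limit solves \eqref{fbp} classically. They hold, for example, when $-F$ is any norm. Theorem \ref{sharp} shows that the hypothesis is necessary for uniqueness when $F$ is real analytic, and that there are continuous $F$ with Lebesgue null level sets for which the $N$-BBM has no HDL.

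\subsection{Related work}\

\smallskip\noindent{\it Particle systems with selection.}
Further one-dimensional results are in \cite{CDGP,BF,Mer}. A general $F$ on $\R^d$ is treated in \cite{A26} for motionless particles with nonlocal branching. Uniqueness there uses monotonicity of the free boundary in time, which fails for diffusing particles. In \cite{AMW,AMS}, selection is governed by the density rather than by a fitness function.

\smallskip\noindent{\it On the inverse first-passage problem.}
For the $N$-BBM, \eqref{fbp} asks for a boundary whose hitting time by $F(B)$, $B$ a Brownian motion, is exponential. For one-dimensional diffusions this problem is solved in \cite{CCCS}. For more general processes see \cite{KS}, where uniqueness requires an order preserving real Markov process. The starting point of our proof is Loynes's uniqueness argument for Root's barrier \cite{Loy}, which was adapted to the inverse first-passage problem in \cite{BEES}. We recall it in \S\ref{s:idea}. That a diffusion which touches a boundary also crosses it is known in dimension one \cite{CCCS,BEES}. Lemma \ref{cross} is a version of this fact for $F(X)$.

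\smallskip\noindent{\it On the method.}
The formulation \eqref{weak} and the route to the HDL through compactness and uniqueness are taken from \cite{A25}. The barrier method used there and in \cite{CDGP,DFPS} plays no role here. Lemma \ref{lift} is a weak form of Rost's embedding theorem \cite{Rost}, and Lemma \ref{min} is an inequality of Kato type. We prove both directly.

\subsection{Organization of the paper}

The model and the results are in \S\ref{s:model}. Uniqueness is proved in \S\ref{s:uniq} and convergence in \S\ref{s:conv}. The $N$-BBM is treated in \S\ref{s:nbbm}, and the counterexamples are in \S\ref{s:sharp}.

\subsection{Notation}

Let $\R_+=[0,\infty)$ and $\HH=\R^d\times\R_+$. Measures are positive unless stated otherwise. We write $|\mu|$ for total mass, $\lan f,\mu\ran=\int f\,d\mu$, and $\le,\wedge,\vee,(\cdot)^+$ for the setwise order on measures and its lattice operations. Measures on $\R^d$ carry the weak topology. Measures on $\HH$ or $\R_+$ are finite on bounded time intervals, and converge if the integrals of all bounded continuous functions that vanish for large $t$ converge. A bar denotes division by $N$. The abbreviation w.h.p.\ means with probability tending to $1$ as $N\to\infty$.

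\section{Particle system model, weak formulation, and main results}\label{s:model}

\subsection{Particle system construction}

Each particle follows the equation $dX=\frb(X)dt+\frc(X)dB$. The next assumption is in force throughout.

\begin{assumption}\label{a:coef}
The function $F:\R^d\to\R$ is continuous. The drift $\frb$ is bounded and locally Lipschitz. The $d\times d$ matrix $\frc$ is of class $C^2$, and $\frc$, $\frc^{-1}$ and the first derivatives of $\frc$ are bounded.
\end{assumption}

Let $P_t(x,dy)$ be the transition kernel, $S_t=e^{\kappa t}P_t$, and
\[
\calL=\tfrac12{\rm tr}(\frc\frc^{\top}\nabla^2)+\frb\cdot\nabla+\kappa.
\]
For $t>0$ the kernel has a density. For $f\in C_b(\R^d)$, the function $S_tf(x)$ is jointly continuous and solves $\partial_tS_tf=\calL S_tf$ classically for $t>0$.

The $N$th system is defined on a space with filtration $\{\mathcal F^N_t\}$. This space carries mutually independent $\{\mathcal F^N_t\}$-Brownian motions $B^i$ and rate-$\kappa$ $\{\mathcal F^N_t\}$-Poisson processes $\pi^i$, $i\in\mathbb N$, and the following adapted objects:
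\begin{itemize}
\item an initial configuration $\xi^N_0$ of $N$ points;
\item a point process $\alpha^N$ on $\R^d\times(0,\infty)$ of injections, with $I^N_t=\alpha^N(\R^d\times[0,t])<\infty$;
\item a counting process $J^N$ of removal attempts, with $J^N_0=0$.
\end{itemize}
Every new particle receives an unused label $i$ in a nonanticipating way. It is driven by $B^i$, and it gives birth at its current position when $\pi^i$ jumps. At a removal attempt, a particle of least fitness is removed if the system is not empty, with ties broken by label. When events coincide, new particles are introduced first and removals are then made one at a time.

Let $\xi^N_t$ be the resulting right continuous configuration measure, and let $\beta^N$ be the point process of space-time locations of removals. By construction,
\begin{equation}\label{micro}
\text{a removal at $(x,t)$ implies } \xi^N_t(F<F(x))=0.
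\end{equation}

\subsection{Macroscopic data}

\begin{definition}
Let $\xi_0$ be a probability measure on $\R^d$, $\alpha$ a measure on $\HH$, and $J$ a nondecreasing right continuous function. Put $I_t=\alpha(\R^d\times[0,t])$. The data $(\xi_0,\alpha,J)$ are \emph{admissible} if $I_0=J_0=0$, the functions $I$ and $J$ have no common jump, and the solution of
\[
m_t=1+\kappa\int_0^tm_sds+I_t-J_t
\]
is bounded away from zero on bounded intervals.
\end{definition}

Common jumps are excluded because the data would not record which of the two operations comes first.

\begin{assumption}\label{a:conv}
$(\bar\xi^N_0,\bar\alpha^N,d\bar J^N)\to(\xi_0,\alpha,dJ)$ in probability.
\end{assumption}

The $N$-BBM is the case of Brownian motion with $\kappa=1$, $\alpha^N=0$, and $J^N$ the number of births. Its data are $(\xi_0,0,J_t=t)$.

The set of \emph{approximate local minimizers} of $F$ is the Borel set
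\[
Z=\{x: x\text{ is a Lebesgue density point of }\{F\ge F(x)\}\}.
\]
It contains the set $\Zloc$ of local minimizers. A Borel set is \emph{polar} if, from every starting point, the diffusion a.s.\ avoids it at all positive times. These are the Brownian polar sets, since Girsanov's theorem reduces the motion to a symmetric diffusion whose Dirichlet form is comparable to the Brownian one. Thus submanifolds of codimension at least $2$ are polar, and for $d=1$ only the empty set is.

\begin{assumption}[No ties]\label{a:tie}
There exist a polar set $Z_0$ and a Borel set $E\subset\HH$ such that:

i. $F$ is one-to-one on each section $E_t=\{x:(x,t)\in E\}$;

ii. $Z\setminus Z_0\subset E_t$ for all $t$;

iii. $\alpha(\{(x,t)\notin E:F(x)=\lambda_t\})=0$ for every Borel $\lambda:\R_+\to\R$.
\end{assumption}

\begin{remark}\label{examples}
i. If $d=1$ and $F(x)=x$, the assumption holds for every $\alpha$, with $E=\HH$.

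ii. If $\alpha=0$, it says that $F$ is one-to-one on $Z$ outside a polar set. Almost every point of a level set of $F$ lies in $Z$, so level sets are then Lebesgue null. The same condition therefore suffices whenever $\alpha\ll dx\,dI_t$. If $Z$ is polar, one may also add a point source that moves along any Borel path.

iii. The set $Z$ is polar if $F$ is $C^1$ with a polar critical set, and in particular for every Morse function when $d\ge2$. It is also polar if $F$ is convex with a polar set of minimizers, or concave with a null set of maximizers.
\end{remark}

\subsection{Weak FBP formulation and main results}

Put $\mu=\xi_0\otimes\delta_0+\alpha$. A \emph{solution} of \eqref{weak} consists of finite measures $\xi_t$ on $\R^d$, $t\ge0$, and a measure $\beta$ on $\HH$, such that \eqref{weak}(ii, iii) hold and \eqref{weak}(i) holds in Duhamel's form:
\begin{equation}\label{duh}
\lan f,\xi_t\ran=\int_{\R^d\times[0,t]}S_{t-s}f(x)\,(\mu-\beta)(dx,ds),\qquad f\in C_b(\R^d),\ t\ge0.
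\end{equation}
Then $|\xi_t|=m_t$, and $\xi_t$ has a density at each $t>0$ at which $I$ is continuous. Define the Borel function
\begin{equation}\label{ell}
\ell_t=\sup\{c:\xi_t(F<c)=0\}.
\end{equation}
Then $\xi_t(F<\ell_t)=0$, and \eqref{weak}(ii) says that $\beta$ is carried by $\{F(x)\le\ell_t\}$.

\begin{theorem}\label{main}
Let $(\xi_0,\alpha,J)$ be admissible and let Assumption \ref{a:tie} hold.

i. Problem \eqref{weak} has exactly one solution $(\xi,\beta)$.

ii. Under Assumption \ref{a:conv}, $\bar\beta^N\to\beta$ in probability, and $\bar\xi^N_t\to\xi_t$ in probability at every continuity point $t$ of $I$ and $J$. If $I$ and $J$ are continuous, the latter convergence is uniform on bounded time intervals.

iii. Let $(\xi^i,\beta^i)$, $i=1,2$, be solutions for admissible data $(\xi^i_0,\alpha^i,J^i)$, at least one of which satisfies Assumption \ref{a:tie}. Then for all $t$,
\begin{equation}\label{contr}
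e^{-\kappa t}|(\xi^1_t-\xi^2_t)^+|\le\int_{\R^d\times[0,t]}e^{-\kappa s}d(\mu^1-\mu^2)^++\int_{[0,t]}e^{-\kappa s}(dJ^2-dJ^1)^+.
\end{equation}
\end{theorem}

The solutions considered in \cite{A25} satisfy \eqref{duh}, as shown in \cite[\S3.1]{A25}. By Remark \ref{examples}(i), Theorem \ref{main} therefore contains the main theorem of that paper.

Call $F$ \emph{noncritical} at $x$ if, on some neighborhood $V$ of $x$, it is Lipschitz and there are a unit vector $e$ and $c>0$ with $F(y+re)\le F(y)-cr$ whenever $r>0$ and $y,y+re\in V$. This holds at regular points of a $C^1$ function, and at all points of a concave function other than its maximizers.

\begin{theorem}\label{nbbm}
Consider the $N$-BBM with $Z$ polar and $\bar\xi^N_0\to\xi_0$ in probability. Let $\xi$ be its HDL and let $\ell$ be given by \eqref{ell}.

i. For a Brownian motion $X$ with initial law $\xi_0$,
\[
\xi_t=e^t\,\PP(X_t\in\cdot\,,\ \tau>t),\qquad \tau=\inf\{t>0:F(X_t)\le\ell_t\}.
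\]
The set $\calO=\{(x,t):t>0,\ F(x)>\ell_t\}$ is open. For $t>0$, $\xi_t$ has a density $u(\cdot,t)$ that vanishes off $\calO$ and solves $\partial_tu=\frac12\Delta u+u$ classically in $\calO$.

ii. Suppose that $F$ is uniformly continuous or that $|F(x)|\to\infty$ as $|x|\to\infty$. Then $\ell$ is finite and continuous on $(0,\infty)$, and $u$ is continuous at every $(x,t)$, $t>0$, such that $F$ is noncritical at $x$.

iii. If moreover $F$ is noncritical at all points other than its global maximizers, then $(u,\ell)$ solves \eqref{fbp} classically. Every classical solution with a continuous free boundary has this same $u$.
\end{theorem}

One cannot expect $u$ to be continuous everywhere for all $F$. Suppose that $\ell$ first reaches, from below and at time $t_0$, the value of $F$ at a local minimizer $x_0$ around which there is mass. Then the strong maximum principle gives $u(x_0,t_0-)>0=u(x_0,t_0)$.

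\begin{theorem}\label{sharp}
Let the motion be Brownian.

i. Suppose there is no polar set outside which $F$ is one-to-one on $\Zloc$. Then \eqref{weak} has two distinct solutions for some admissible data with $\alpha=0$.

ii. Let $F$ be real analytic and nonconstant. Then \eqref{weak} is uniquely solvable for all admissible data with $\alpha=0$ if and only if $\Zloc$ is polar (for $d\ge2$), or $F$ is one-to-one on $\Zloc$ (for $d=1$).

iii. For every $d$ there exist a continuous $F$ with Lebesgue null level sets, a law $\xi_0$ and a time $t_0$ such that, for the $N$-BBM with i.i.d.\ initial positions of law $\xi_0$, the sequence $\bar\xi^N_{t_0}$ has two distinct subsequential limits.
\end{theorem}

\begin{remark}
For general continuous $F$, our necessary and sufficient conditions differ in that one involves $\Zloc$ and the other $Z$. When uniqueness fails, the particle system may still converge for particular $F$, and we do not decide this for analytic $F$. We also give no rate of convergence.
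\end{remark}

\section{Uniqueness via contraction}\label{s:uniq}

In this section we prove Theorem \ref{main}(iii), and with it uniqueness.

\subsection{On Loynes's argument}\label{s:idea}

Suppose that the hitting times $\tau^i$ of two closed sets $\{F(x)\le\ell^i_t\}$ have the same law. At times when $\ell^1\ge\ell^2$, a path stopped by $\tau^1\wedge\tau^2$ is stopped by $\tau^1$. At the remaining times it is stopped by $\tau^2$. So the law of $\tau^1\wedge\tau^2$ is setwise dominated by the common law, which forces $\tau^1=\tau^2$. No order preservation by the dynamics is involved.

A solution of \eqref{weak} is not given by a hitting time, however. Mass may be removed on the level set $\{F=\ell_t\}$ only in part, and at times when $\ell^1_t=\ell^2_t$ two solutions could remove it from different portions of that set. We therefore build a third evolution lying below both solutions (Lemma \ref{min}). We then show that partial removal occurs at no more than one point at a time (Lemmas \ref{cross} and \ref{reg}). This is enough to bound the removal rate of the third evolution.

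\subsection{Preliminary lemmas}

For a finite measure $\gamma$ on $\HH$ let
\[
U_t\gamma=\int_{\R^d\times[0,t]}P_{t-s}(x,\cdot)\,\gamma(dx,ds).
\]
The map $t\mapsto U_t\gamma$ is weakly right continuous. If $\gamma^n\to\gamma$ weakly and $\gamma$ does not charge time $t$, then $U_t\gamma^n\to U_t\gamma$.

Given $n$, put $t_k=k/n$ and, with $U_{t_{-1}}\gamma=0$,
\[
\gamma_k=U_{t_k}\gamma-(U_{t_{k-1}}\gamma)P_{1/n},\qquad \gamma^{(n)}=\sum_{k\ge0}\gamma_k\otimes\delta_{t_k}.
\]
Thus $\gamma^{(n)}$ is obtained by letting each element of mass diffuse until the next grid time. The map $\gamma\mapsto\gamma_k$ is monotone, and $\gamma^{(n)}\to\gamma$ weakly by path continuity. In particular, the family $(U_t\gamma)_{t\ge0}$ determines $\gamma$.

Call a pair $(\mu,\gamma)$ of finite measures on $\HH$ \emph{feasible} if its \emph{profile} $w_t=U_t\mu-U_t\gamma$ is a positive measure for all $t$. Let $\sP_{x,s}$ be the law of $(\sigma,X)$, where $\sigma=s$ and $X$ equals $x$ up to time $s$ and follows the diffusion afterwards. Put $\sP_\mu=\int\sP_{x,s}\,\mu(dx,ds)$.

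\begin{lemma}\label{lift}
Let $(\mu,\gamma)$ be feasible with profile $w$. There is a finite measure $Q$ on triples $(\sigma,X,\tau)$, with $\sigma\le\tau\le\infty$, whose $(\sigma,X)$-marginal is $\sP_\mu$ and which satisfies
\[
Q((X_\tau,\tau)\in\cdot\,,\ \tau<\infty)=\gamma,\qquad Q(X_t\in\cdot\,,\ \sigma\le t<\tau)=w_t,\quad t\ge0.
\]
\end{lemma}

We call $Q$ a \emph{lift} of the pair. We do not need $\tau$ to be a stopping time.

\begin{proof}
We have $w_{t_k}=w_{t_{k-1}}P_{1/n}+\mu_k-\gamma_k\ge0$. Hence $\gamma_k$ has a density $q_k\le1$ with respect to $w_{t_{k-1}}P_{1/n}+\mu_k$. Sample $(\sigma,X)$ from $\sP_\mu$. At each time $t_k\ge\sigma$, kill the path, if it is still alive, with probability $q_k(X_{t_k})$. Let $\tau$ be the killing time and $Q_n$ the resulting measure. By induction, the mass killed at $t_k$ is $\gamma_k$ and the surviving mass is $w_{t_k}$. So under $Q_n$ the distribution of $(X_\tau,\tau)$ on $\{\tau<\infty\}$ is $\gamma^{(n)}$, and the mass alive at time $t$ is $U_t\mu-U_t\gamma^{(n)}$.

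The $Q_n$ are tight, because the $(\sigma,X)$-marginal is fixed and $[0,\infty]$ is compact. Let $Q$ be a limit point. The relation $\sigma\le\tau$ passes to the limit. So does the first identity, on testing against bounded continuous functions that vanish for large times. The second identity passes to the limit at each $t$ charged by neither $\mu$ nor $\gamma$, and extends to all $t$ by right continuity.
\end{proof}

\begin{lemma}\label{min}
Let $(\mu^i,\beta^i)$, $i=1,2$, be feasible with profiles $w^i$, and put $\mu=\mu^1\wedge\mu^2$. There is $\gamma\le\beta^1\vee\beta^2$ such that $(\mu,\gamma)$ is feasible and its profile satisfies $w_t\le w^1_t\wedge w^2_t$ for all $t$.
\end{lemma}

\begin{proof}
Fix $n$. Starting from $v_{-1}=0$, define
\[
\tilde v_k=v_{k-1}P_{1/n}+\mu_k,\qquad v_k=\tilde v_k\wedge w^1_{t_k}\wedge w^2_{t_k},\qquad g_k=\tilde v_k-v_k.
\]
Since $\tilde v_k\le w^i_{t_{k-1}}P_{1/n}+\mu^i_k=w^i_{t_k}+\beta^i_k$,
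\[
g_k=(\tilde v_k-w^1_{t_k})^+\vee(\tilde v_k-w^2_{t_k})^+\le\beta^1_k\vee\beta^2_k\le(\beta^1\vee\beta^2)_k.
\]
Thus $\gamma^n=\sum_kg_k\otimes\delta_{t_k}$ is dominated by $(\beta^1\vee\beta^2)^{(n)}$, and it has a weak limit point $\gamma\le\beta^1\vee\beta^2$. Moreover,
\[
0\le U_t\mu-U_t\gamma^n\le U_t\mu^i-U_t(\beta^i)^{(n)}.
\]
At grid times this reads $0\le v_k\le w^i_{t_k}$, and between grid times it is preserved because $\mu\le\mu^i$. Pass to the limit at times not charged by $\beta^1+\beta^2$, and use right continuity.
\end{proof}

\subsection{Touching and crossing}

For a Borel function $\ell:\R_+\to[-\infty,\infty]$ define
\[
\theta_\ell=\inf\{t\ge\sigma:F(X_t)<\ell_t\},\qquad \calR_\ell=\{(x,s):\sP_{x,s}(\theta_\ell=s)=1\}.
\]
A subset of $\R$ has only countably many points that are isolated from the right. Hence there is a countable set $D$ such that, for every rational $q$, each point of $\{\ell>q\}$ is in $D$ or is a decreasing limit of points of $D\cap\{\ell>q\}$. By continuity of $F(X)$, the infimum defining $\theta_\ell$ may be restricted to $t\in D$. So $\theta_\ell$ is a stopping time of the right continuous filtration, and $\calR_\ell$ is Borel. When $\theta_\ell$ is finite, it equals $\inf\{t\ge\theta_\ell:F(X_t)<\ell_t\}$. The strong Markov property therefore gives
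\begin{equation}\label{smp}
(X_{\theta_\ell},\theta_\ell)\in\calR_\ell\qquad\sP_\mu\text{-a.e. on }\{\theta_\ell<\infty\}.
\end{equation}

\begin{lemma}\label{cross}
For $\sP_\mu$-a.e.\ path, $\theta_\ell\le t$ for every $t>\sigma$ such that $F(X_t)\le\ell_t$ and $X_t\notin Z$.
\end{lemma}

\begin{proof}
It suffices to fix rationals $a<a'$ and show that, a.e.\ on $\{\sigma<a,\ \theta_\ell>a'\}$, every $t\in(a,a')$ with $F(X_t)=\ell_t$ has $X_t\in Z$. After an equivalent change of measure up to time $a'$ we may assume $\frb=0$.

An SDE with a $C^2$, globally Lipschitz coefficient generates a flow of $C^1$ diffeomorphisms \cite[\S\S4.5--4.7]{Kun}. That is, $X_r=\phi_r(X_a)$ for $r\ge a$, where $\phi$ is independent of $X_a$, is jointly continuous, and a.s.\ every $\phi_r$ is a $C^1$ diffeomorphism of $\R^d$. (For Brownian motion, $\phi_r(y)=y+B_r-B_a$.) Consider the random closed set
\[
K=\{y:F(\phi_r(y))\ge\ell_r\text{ for all }r\in(a,a')\}.
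\]
It depends only on $\phi$, and it is jointly measurable because $r$ may be restricted to $D$. Almost every point of $K$ is a density point of $K$, and $X_a$ has a density on $\{\sigma<a\}$. By Fubini's theorem, a.e.\ on $\{\sigma<a,\ \theta_\ell>a'\}$ the point $X_a$, which lies in $K$, is a density point of $K$.

Now let $t\in(a,a')$ satisfy $F(X_t)=\ell_t$. Diffeomorphisms preserve density points, so $X_t$ is a density point of $\phi_t(K)$. Since $\phi_t(K)\subset\{F\ge\ell_t\}=\{F\ge F(X_t)\}$, we get $X_t\in Z$.
\end{proof}

\begin{lemma}\label{reg}
Let $(\mu,\gamma)$ be feasible, with lift $Q$ and a profile $w$ such that $w_t(F<\ell_t)=0$ for all $t$.

i. One has $\mu\le\gamma$ on $\calR_\ell$.

ii. Suppose that Assumption \ref{a:tie} holds with the restriction of $\mu$ to positive times in place of $\alpha$. Put $E^\ell=E\cap\{F(x)=\ell_t\}$. Then $\tau=\theta_\ell$ holds $Q$-a.e.\ on
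\[
\{0<\tau<\infty,\ F(X_\tau)\le\ell_\tau,\ (X_\tau,\tau)\notin E^\ell\}.
\]
Consequently, $\gamma$-a.e.\ point of $\{t>0,\ F(x)\le\ell_t\}\setminus E^\ell$ belongs to $\calR_\ell$.
\end{lemma}

\begin{proof}
For $t\in D$ we have $Q(\sigma\le t<\tau,\ F(X_t)<\ell_t)=w_t(F<\ell_t)=0$. Hence $\tau\le\theta_\ell$ a.e.

i. Let $A\subset\calR_\ell$ be Borel. On $\{(X_\sigma,\sigma)\in A\}$ we have $\theta_\ell=\sigma$ a.e. Hence $\tau=\sigma$ and $(X_\tau,\tau)\in A$. This gives $\mu(A)\le\gamma(A)$.

ii. We must show $\theta_\ell\le\tau$ on the given event. This is clear if $F(X_\tau)<\ell_\tau$. Otherwise $F(X_\tau)=\ell_\tau$ and $(X_\tau,\tau)\notin E$. The case $\tau=\sigma$ is then $Q$-null, by Assumption \ref{a:tie}(iii). If $\tau>\sigma$, then $X_\tau\notin Z_0$ a.e.\ by polarity, so $X_\tau\notin Z$ by Assumption \ref{a:tie}(ii), and Lemma \ref{cross} applies. The last statement follows from \eqref{smp}.
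\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Multiply $\xi^i_t$ by $e^{-\kappa t}$, and $\mu^i$, $\beta^i$, $dJ^i$ by $e^{-\kappa s}$. This reduces the claim to $\kappa=0$. Fix $T$, switch off injection and removal after $T$, and let the solutions evolve freely from then on. The pairs $(\mu^i,\beta^i)$ are now feasible, with profiles $\xi^i$. Define $\ell^i$ by \eqref{ell} and put $A^i=\{F(x)\le\ell^i_t\}$, a set that carries $\beta^i$. Let $\mu$, $\gamma$ and $w$ be given by Lemma \ref{min}.

The pair $(\mu^i-\mu+\gamma,\beta^i)$ is feasible, with profile $\xi^i-w\le\xi^i$. Lemma \ref{reg}(i) gives $\gamma\le\beta^i$ on $\calR_{\ell^i}$. Since $w\le\xi^i$ and $\mu\le\mu^1\wedge\mu^2$, Lemma \ref{reg}(ii) applies to $(\mu,\gamma)$ and $\ell^i$. Also, $\gamma$ does not charge time $0$. We conclude that
\begin{equation}\label{key}
\gamma\le\beta^i\ \text{ on }A^i\setminus E^{\ell^i},\qquad \gamma\le\beta^1\vee\beta^2\ \text{ on }\HH.
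\end{equation}
Disintegrate $\beta^1,\beta^2,\gamma$ with respect to $dJ^1+dJ^2$, and denote the kernels by $\beta^1_t,\beta^2_t,\gamma_t$. We claim that for a.e.\ $t$ there is an index $i$ with $\gamma_t\le\beta^i_t$.

Suppose $\ell^1_t>\ell^2_t$. On $\{F<\ell^1_t\}$ the first bound in \eqref{key} gives $\gamma_t\le\beta^1_t$. On $\{F\ge\ell^1_t\}$ the measure $\beta^2_t$ vanishes, and the second bound gives the same inequality. The case $\ell^2_t>\ell^1_t$ is symmetric.

Suppose $\ell^1_t=\ell^2_t$. The sets $E^{\ell^1}$ and $E^{\ell^2}$ then have the same section at $t$, and by Assumption \ref{a:tie}(i) it contains at most one point $z$. Off this section, \eqref{key} gives $\gamma_t\le\beta^1_t\wedge\beta^2_t$. If $z$ exists, choose $i$ so that $\beta^i_t(\{z\})$ is the larger of the two masses. Then $\gamma_t\le\beta^i_t$, and the claim is proved.

It follows that the time marginal of $\gamma$ is at most $dJ^1\vee dJ^2$. Hence, for $t\le T$,
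\begin{align*}
|(\xi^1_t-\xi^2_t)^+|\le|\xi^1_t|-|w_t|
&=(\mu^1-\mu)(\R^d\times[0,t])+\gamma(\R^d\times[0,t])-J^1_t\\
&\le(\mu^1-\mu^2)^+(\R^d\times[0,t])+(dJ^2-dJ^1)^+([0,t]).\qedhere
\end{align*}
\end{proof}

If two sets of data agree up to time $T$, then \eqref{contr} and its symmetric counterpart give $\xi^1=\xi^2$ on $[0,T]$. Since $(U_t\gamma)_{t\ge0}$ determines $\gamma$, the removal measures also agree up to time $T$.

\section{Convergence}\label{s:conv}

Let Assumption \ref{a:conv} hold with admissible data. Let $\mathcal T$ be the set of positive continuity points of $I$ and $J$, and fix $T\in\mathcal T$. Switch off injection and removal after $T$, both in the particle system and in the data. Also suppress all injections beyond the first $(I_T+1)N$, which w.h.p.\ changes nothing. By Gronwall's lemma, the expected number of particles introduced by time $T$ is then $O(N)$. Write $\mu^N=\xi^N_0\otimes\delta_0+\alpha^N$ and $m^N_t=|\xi^N_t|$.

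\subsection{Limit laws and the parabolic equation}

\begin{lemma}\label{pre}
i. For $f\in C_b(\R^d)$ and $t\le T$,
\begin{equation}\label{duhN}
\lan f,\bar\xi^N_t\ran-\int_{\R^d\times[0,t]}S_{t-s}f(x)\,(\bar\mu^N-\bar\beta^N)(dx,ds)\to0\quad\text{in }L^2.
\end{equation}

ii. For $h\in C_c^\infty(\R^d)$ or $h=1$,
\begin{equation}\label{itoN}
\lan h,\bar\xi^N_t\ran=\int_{\R^d\times[0,t]}h\,d(\bar\mu^N-\bar\beta^N)+\int_0^t\lan\calL h,\bar\xi^N_s\ran ds+\bar M^{N,h}_t,
\end{equation}
where $\bar M^{N,h}$ is a martingale and $\sup_{t\le T}|\bar M^{N,h}_t|\to0$ in $L^2$.

iii. There is a constant $C$ such that w.h.p.\ $0<\bar m^N_t\le C$ for all $t\le T$. In particular, w.h.p.\ the time marginal of $\beta^N$ is $dJ^N$.

iv. The laws of $\bar\beta^N$ are tight.
\end{lemma}

\begin{proof}
i, ii. Let $v(x,s)$ be $S_{t-s}f(x)$ or $h(x)$. Apply It\^o's formula to $v$ along the life of each particle, and sum over particles. Births caused by particle $i$ contribute $\int v\,d\pi^i$, whose compensator is $\kappa\int v\,ds$. This gives the two formulas, with an error equal to $N^{-1}$ times the sum over $i$ of the integrals
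\[
\int\nabla v\cdot\frc\,dB^i\qquad\text{and}\qquad\int v\,(d\pi^i-\kappa\,ds),
\]
taken over the life of particle $i$. These martingales are mutually orthogonal. The first is bounded by a constant, by It\^o's formula itself. So each has second moment at most a constant times the probability that $i$ is introduced by time $T$. The error therefore has second moment $O(N^{-1})$, and Doob's inequality gives the uniform bound in (ii).

iii. The upper bound follows from \eqref{itoN} with $h=1$ and Gronwall's lemma. Since there are no more removals than attempts, the same equation gives, uniformly in $t\le T$ and in probability,
\[
e^{-\kappa t}\bar m^N_t\ge1+\int_{[0,t]}e^{-\kappa s}(d\bar I^N-d\bar J^N)-o(1).
\]
Every subsequence has a further one along which the data converge a.s. Along it, for any $t_N\to t$, the lower limit of the main term at $t_N$ is at least
\[
1+\int_{[0,t)}e^{-\kappa s}dI_s-\int_{[0,t]}e^{-\kappa s}dJ_s.
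\]
Because $I$ and $J$ have no common jump, this equals $e^{-\kappa t}m_t$ or $e^{-\kappa t}m_{t-}$. It is therefore bounded away from zero on $[0,T]$.

iv. Take a continuous $f_R$ with $1_{\{|x|\ge R+1\}}\le f_R\le1_{\{|x|\ge R\}}$, and put $v_R(x,s)=S_{T-s}f_R(x)$. The coefficients are bounded. So $v_R\ge1/2$ on $\{|x|\ge2R\}\times[0,T]$ for large $R$, and $v_R\to0$ boundedly as $R\to\infty$. By \eqref{duhN} and positivity of $\xi^N_T$,
\[
\bar\beta^N(|x|\ge2R)\le2\int v_R\,d\mu+o(1)
\]
in probability. Together with $|\bar\beta^N|\le\bar J^N_T$, this gives tightness.
\end{proof}

Let $\beta$ be a limit in law of $\bar\beta^N$ along a subsequence, and define $\xi_t$, a priori a signed measure, by \eqref{duh}. By Lemma \ref{pre}(iii), \eqref{weak}(iii) holds a.s. By \eqref{duhN} and the continuous mapping theorem, along the subsequence,
\begin{equation}\label{joint}
(\bar\beta^N,\lan f,\bar\xi^N_t\ran)\Rightarrow(\beta,\lan f,\xi_t\ran),\qquad f\in C_b(\R^d),\ t\in\mathcal T\cap(0,T].
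\end{equation}
Hence a.s.\ $\xi_t\ge0$ on a countable dense subset of $(0,T]$ that contains $T$. By right continuity, a.s.\ $\xi_t\ge0$ for all $t$.

\subsection{Limit laws and the complementarity condition}

\begin{lemma}\label{compl}
Almost surely, $(\xi,\beta)$ satisfies \eqref{weak}(ii).
\end{lemma}

\begin{proof}
Fix $c\in\mathbb Q$, a function $h\in C_c^\infty$ with $0\le h\le1$ supported in $\{F<c\}$, and times $a<t\le T$ in $\mathcal T$. Let $G=\{F>c\}\times(a,t)$. If $\beta^N(G)>0$, then by \eqref{micro} there is $s\in(a,t)$ with $\lan h,\xi^N_s\ran=0$. Equation \eqref{itoN} and Lemma \ref{pre}(iii) then give, on this event,
\[
\lan h,\bar\xi^N_t\ran\le I_t-I_a+C\|\calL h\|_\infty(t-a)+o(1)
\]
in probability. Since $G$ is open, \eqref{joint} and the portmanteau theorem show that a.s.
\[
\beta(G)>0\quad\text{implies}\quad\lan h,\xi_t\ran\le I_t-I_a+C\|\calL h\|_\infty(t-a).
\]
This holds simultaneously for all rational $c$, for $a,t$ in a countable dense set, and for a sequence of functions $h$ increasing to $1_{\{F<c\}}$.

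Let $(x,s)\in\operatorname{supp}\beta$, where $0<s<T$ and $I$ is continuous at $s$, and let $c<F(x)$. Letting $a\uparrow s$ and $t\downarrow s$ gives $\lan h,\xi_s\ran=0$. Hence $\xi_s(F<F(x))=0$. This proves the lemma, since $\beta$ charges neither the times $0$ and $T$ nor the jump times of $I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (iii) and uniqueness were proved in \S\ref{s:uniq}. For any admissible data, Assumption \ref{a:conv} is satisfied by i.i.d.\ initial positions and independent Poisson processes $\alpha^N$ and $dJ^N$ with intensities $N\alpha$ and $N\,dJ$. Lemmas \ref{pre} and \ref{compl} therefore produce a solution for the data truncated at any $T\in\mathcal T$. These solutions are consistent, by the remark at the end of \S\ref{s:uniq}. This proves (i).

For an arbitrary system satisfying Assumption \ref{a:conv}, every limit point of $\bar\beta^N$ must be the unique $\beta$. So $\bar\beta^N\to\beta$ in probability, and \eqref{joint} gives $\bar\xi^N_t\to\xi_t$ for $t\in\mathcal T$.

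Now let $I$ and $J$ be continuous, so that $\xi$ is continuous. By \eqref{itoN}, the increment of $\lan h,\bar\xi^N\ran$ over $[s,t]\subset[0,T]$ is at most $C_h(t-s+I_t-I_s+J_t-J_s)+o(1)$ in absolute value, uniformly in $s,t$ and in probability. Hence $\lan h,\bar\xi^N\ran\to\lan h,\xi\ran$ uniformly on $[0,T]$. Countably many $h\in C_c^\infty$, together with $h=1$, generate the weak topology on finite measures. This proves (ii). \qed

\section{The free boundary problem for the $N$-BBM}\label{s:nbbm}

This section proves Theorem \ref{nbbm}. Assumption \ref{a:tie} holds with $E=\emptyset$. Since $\xi$ is weakly continuous, $\ell$ is upper semicontinuous and $\calO$ is open.

\subsection{Representation of the density}

The pair $(\xi_0\otimes\delta_0,e^{-t}\beta)$ is feasible, with profile $e^{-t}\xi_t$. Under a lift, $\tau$ is exponential with mean $1$, and $F(X_\tau)\le\ell_\tau$. Lemma \ref{reg}(ii) gives $\tau=\theta_\ell$, and Lemma \ref{cross} gives $F(X_t)>\ell_t$ for $0<t<\tau$. So $\tau$ is the hitting time in the statement, and the formula for $\xi_t$ follows.

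The density $u(\cdot,s)$ is bounded by $e^s(2\pi s)^{-d/2}$. By the Markov property and time reversal, for $0<s<t$ and a.e.\ $x$,
\begin{equation}\label{back}
u(x,t)=e^{t-s}\,\E_x\big[u(B_{t-s},s);\ F(B_r)>\ell_{t-r}\text{ for }0\le r\le t-s\big],
\end{equation}
where $B$ is a Brownian motion started at $x$. The right side vanishes off $\calO$. By the strong Markov property it is a smooth solution of $\partial_tu=\frac12\Delta u+u$ in $\calO\cap\{t>s\}$. It thus does not depend on $s$, and we take it as our version of $u$. This proves (i).

\subsection{Continuity of the free boundary}

For $c'<c$, let $\rho$ be the distance between $\{F\le c'\}$ and $\{F\ge c\}$. Under either hypothesis in (ii), $\rho>0$, and $\rho\to\infty$ as $c'\to-\infty$ with $c$ fixed. We claim that there is $h>0$, depending only on $\rho\wedge1$, such that
\begin{equation}\label{drop}
\ell_s\ge c\quad\text{implies}\quad\ell_t\ge c'\text{ for all }t\in(s,s+h).
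\end{equation}
The proof compares $\ell$ with a fixed boundary, in the spirit of \cite{CCCS}. Let $\eta$ be the first time after $s$ at which $F(X)\le c'$. On $\{\tau>s\}$, the path must first leave the ball of radius $\rho\wedge1$ about $X_s$. The exit time from this ball is independent of the exit point, and its density tends to $0$ at $0$. So we can choose $h<\log2$ such that the conditional density of $\eta$ given $\tau>s$ is at most $1/2$ on $(s,s+h)$.

The set $A=\{t\in(s,s+h):\ell_t<c'\}$ is open. If $\tau\in A$, then $s<\eta<\tau$, so $\ell_\eta<F(X_\eta)=c'$ and $\eta\in A$. Therefore
\[
e^{-s-h}{\rm Leb}(A)\le\PP(\tau\in A)\le\PP(\tau>s,\ \eta\in A)\le\tfrac12e^{-s}{\rm Leb}(A).
\]
Hence $A$ is empty, which is \eqref{drop}.

Clearly $\ell<\infty$. Since $F(X_\tau)\le\ell_\tau$, we have $\ell_t>-\infty$ for a.e.\ $t$. By \eqref{drop} with $\rho\ge1$, this extends to all $t>0$. By \eqref{drop} and upper semicontinuity, $\ell$ is right continuous and has left limits $\ell_{t-}\le\ell_t$.

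Suppose that $\ell_{t-}<c<c''<\ell_t$. Choose $s<t$ so that $\ell<c$ on $[s,t)$ and $\xi_s(F>c'')>0$. The function $F$ takes values below $c$. So every point of $\{F>c''\}$ is joined to $\{F=c''\}$ by a segment inside $\{F\ge c''\}$. With positive probability, $X$ is alive at time $s$ and stays close to such a segment during $[s,t]$, ending near its endpoint. Then $\tau=t$. This contradicts the absence of atoms in the law of $\tau$. Thus $\ell$ is continuous on $(0,\infty)$.

\subsection{Continuity of the density}

Let $F$ be noncritical at $x_0$ and let $t_0>0$. Only the case $F(x_0)=\ell_{t_0}$ needs proof. Near $x_0$, the level set $\{F=\ell_{t_0}\}$ is a Lipschitz graph, and $F$ decreases at a linear rate in an open cone of directions. So for every $L$ there is $p>0$ with
\begin{equation}\label{cone}
\PP_y\big(F(B_r)<F(y)-L\sqrt r\big)\ge p\qquad\text{for $y$ near $x_0$ and small $r$}.
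\end{equation}

{\it Case 1: $\ell_{t_0-r_n}\ge\ell_{t_0}-L\sqrt{r_n}$ for some $L$ and some $r_n\downarrow0$.}
We may take $r_n<t_0/4$. By \eqref{cone} and Blumenthal's law,
\[
\PP_x(F(B_{r_n})<\ell_{t-r_n}\text{ for some }n)
\]
equals $1$ at $(x,t)=(x_0,t_0)$. This probability is lower semicontinuous in $(x,t)$, by continuity of $F$ and $\ell$. So \eqref{back}, with $s=t_0/2$, gives $u(x,t)\to0$ as $(x,t)\to(x_0,t_0)$.

{\it Case 2: $(\ell_{t_0}-\ell_{t_0-r})/\sqrt r\to\infty$ as $r\downarrow0$.}
Suppose that $u$ has a positive upper limit at $(x_0,t_0)$. Fix a large $K$ and then a small $\delta$, and put $\Sigma=\{x:F(x)=\ell_{t_0},\ |x-x_0|\le\sqrt\delta\}$. Since $F$ is Lipschitz near $x_0$, we have for small $\delta$
\[
(y,t_0-r)\in\calO\quad\text{whenever}\quad{\rm dist}(y,\Sigma)\le4K\sqrt r,\quad 0<r\le2\delta.
\]
If $u(\cdot,t_0-2\delta)$ vanished on $\{|x-x_0|<4K\sqrt\delta\}$, then \eqref{back} would bound the upper limit by $C\,\PP_0(|B_2|\ge4K)$, with $C$ independent of $K$ and $\delta$. This is impossible for large $K$. By the strong maximum principle, $u(\cdot,t_0-\delta)$ is therefore bounded away from zero on $\{|x-x_0|\le3K\sqrt\delta\}$.

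Let $0<h<\delta$ and ${\rm dist}(y,\Sigma)\le\sqrt h$. Cover $[0,\delta-h]$ by consecutive intervals of lengths $2^jh$, $j=0,1,\dots$, of which at most $1+\log_2(\delta/h)$ are needed. Require the displacement of $B$ during the $j$th interval to stay below $\frac K4\sqrt{2^jh}$. These events are independent, and for large $K$ each has probability at least $2^{-1/4}$. Together they imply $|B_r-y|\le K\sqrt{r+h}$ for $r\le\delta-h$. So \eqref{back} gives $u(y,t_0-h)\ge ch^{1/4}$, with $c>0$ independent of $h$ and $y$.

The set of such $y$ has volume at least a constant times $h^{1/2}$. By \eqref{cone}, a path that is at such a point at time $t_0-h$ lies in $\{F<\ell_{t_0}\}$ at time $t_0$ with probability bounded below. Hence, for some $c'>0$ and all small $h$,
\[
h\ge\PP(t_0-h<\tau\le t_0)\ge c'h^{3/4}.
\]
This is a contradiction, and (ii) is proved.

For (iii), level sets are null, so $\ell_t<\sup F$ for $t>0$. Global maximizers thus lie in the interior of the region where $u$ is smooth, and $(u,\ell)$ solves \eqref{fbp}.

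Conversely, let $(u',\ell')$ be a classical solution with $\ell'$ continuous. The functions $(u'-\eps e^t)^+$ are subsolutions on all of $\R^d\times(0,\infty)$, and hence so is $u'$. Thus $\beta'=-(\partial_t-\frac12\Delta-1)u'$ is a positive measure, carried by $\{F(x)\le\ell'_t\}$. Testing against spatial cutoffs and using $\int u'=1$ shows that its time marginal is $dt$. Testing against cutoffs of $S_{t-s}f$ then gives \eqref{duh}. So $(u'dx,\beta')$ solves \eqref{weak}, and $u'=u$ by Theorem \ref{main}. \qed

\section{Necessity of the condition on ties}\label{s:sharp}

\subsection{Proof of Theorem \ref{sharp}(i)}

By rescaling we may take $\kappa=0$. A function has only countably many local minimum values. So for some $c$ the set $\Zloc\cap\{F=c\}$ is nonpolar (if $d\ge2$) or contains two points (if $d=1$).

This set has a compact subset $K$ carrying two distinct probability measures $\nu_1,\nu_2$ for which $\int_0^1\nu_iP_s\,ds$ has a bounded density. For $d=1$, take point masses. For $d\ge2$, a nonpolar Borel set has a compact subset that carries a nonzero measure with bounded $1$-potential \cite{PS}. Such a measure has no atoms, and we take two normalized restrictions of it.

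The set $G=\overline{\{F<c\}}$ is disjoint from $K$. Let $P^G_t$ be the kernel of Brownian motion killed on $G$. Choose a compact neighborhood $K'$ of $K$, and let $\xi_0$ be uniform on a compact neighborhood of $K'$ that is disjoint from $G$. The density of $\xi_0P^G_t$ is bounded below on $K'\times[0,1]$, and that of $\int_0^t\nu_iP^G_s\,ds$ is bounded above. By symmetry of $P^G$ and the strong Markov property at the hitting time of $K'$, there is $C$ such that
\[
\int_0^t\nu_iP^G_s\,ds\le C\,\xi_0P^G_t,\qquad t\le1.
\]
Let $H_i$ be the distribution function of the hitting time of $G$ from $\nu_i$. Then $H_i(0)=0$ and $H_i(1)<1$. The multiple $k_i=\eps\sum_{n\ge0}H_i^{*n}$ of the renewal function is at most $\eps/(1-H_i(1))$ on $[0,1]$, and it satisfies
\[
\int_0^tk_i(s)(1-H_i(t-s))ds=\eps t.
\]
For $t\le1$ put
\[
\xi^i_t=\xi_0P^G_t-\int_0^tk_i(s)\,\nu_iP^G_{t-s}\,ds.
\]
For small $\eps$ we have $\xi^i_t\ge\frac12\xi_0P^G_t$. The mass $|\xi^i_t|=|\xi_0P^G_t|-\eps t$ does not depend on $i$.

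By the strong Markov property, \eqref{duh} holds with $\beta^i=k_i(s)\nu_i(dx)ds+\eta^i$. Here $\eta^i$ is the space-time hitting distribution of $G$, up to time $1$, from the signed source $\xi_0\otimes\delta_0-k_i(s)\nu_i(dx)ds$. On a time interval $(r,r+h]$, $\eta^i$ equals the hitting distribution from $\xi^i_r\ge0$, minus a measure of mass at most $k_i(1)hH_i(h)$. Summing over a partition and letting $h\to0$ shows that $\eta^i\ge0$.

Both $\beta^i$ are carried by $\{F\le c\}$, and $\xi^i_t(F<c)=0$. So both pairs solve \eqref{weak} with $J_t=1-|\xi^i_t|$, where $J$ is frozen after time $1$ and the $\xi^i$ then evolve freely. They are distinct, because on $K$ the spatial marginal of $\beta^i$ is a positive multiple of $\nu_i$. \qed

\subsection{Proof of Theorem \ref{sharp}(ii)}

The stated condition is equivalent to $F$ being one-to-one on $\Zloc$ outside a polar set, since $F(\Zloc)$ is countable. By part (i) and Theorem \ref{main}, it suffices to show that $Z\setminus\Zloc$ is polar.

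The set $Z$ consists of critical points. By {\L}ojasiewicz's structure theorem \cite{KP}, the zero set of a nonzero analytic function on a connected manifold is a countable union of connected analytic submanifolds of positive codimension. Apply this to $|\nabla F|^2$. Pieces of codimension at least $2$ are polar.

On a piece of codimension $1$, $F$ equals a constant $c$. In local analytic coordinates in which the piece is $\{y_1=0\}$, we have $F-c=y_1^kg$, where $g$ is analytic and does not vanish identically on the piece. The zeros of $g$ on the piece form a polar set, by the same theorem. At any other point of the piece, either $F$ has a local minimum, or $F<c$ on one side of the piece and the point is not in $Z$. \qed

\subsection{Proof of Theorem \ref{sharp}(iii)}

It suffices to treat $d=1$, since in general we can let $F$ depend on the first coordinate only. Let $\xi_0$ be uniform on $[-2,2]$. The functions $F^\pm(x)=|x\mp1|$ satisfy Assumption \ref{a:tie}. With $p_t$ the heat kernel, put
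\[
u^\pm(x,t)=\frac{e^t}4\int_{-2}^2p_t(x-y)dy-\int_0^te^sp_s(x\mp1)ds.
\]
For $|x|\le2$ and small $t$, the first term is bounded below and the second is $O(\sqrt t)$. For $|x|>2$ and $t\le1$, the first term is at least $\frac14e^tp_t(x\mp1)$ and the second is at most $te^tp_t(x\mp1)$. So for some $t_0>0$, $u^\pm$ is nonnegative on $\R\times(0,t_0]$ and is bounded away from zero near $\pm1$.

Hence on $[0,t_0]$, $u^\pm$ and $\beta^\pm=\delta_{\pm1}(dx)dt$ solve \eqref{weak} for $F^\pm$. By Theorem \ref{main}, $u^\pm$ is the HDL of the $N$-BBM with fitness $F^\pm$ on this interval. Note that $u^+(\cdot,t_0)\ne u^-(\cdot,t_0)$.

The convergence is uniform in time. So for each $a>0$, w.h.p.\ the $F^\pm$-system has a particle at distance less than $a$ from $\pm1$ at all times up to $t_0$, and all its removals up to $t_0$ then occur that close to $\pm1$. On the other hand, for fixed $N$, a.s.\ no particle is at $\mp1$ at any of the finitely many removal times.

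Put $e_k=(-1)^k$. Choosing $a_k$, then $N_k$, then $b_k$, we obtain $N_k\uparrow\infty$ and a sequence $1>a_1>b_1>a_2>b_2>\cdots$ tending to $0$ with the following property. With probability at least $1-1/k$, in the system of size $N_k$ with fitness $|x-e_k|$:
\begin{itemize}
\item every removal up to $t_0$ occurs at distance less than $a_k$ from $e_k$;
\item at each such removal, all particles are at distance more than $b_k$ from $-e_k$.
\end{itemize}
Choose increasing homeomorphisms $g_1,g_{-1}$ of $\R_+$ with $g_{e_k}(a_k)=g_{-e_k}(b_k)=1/k$ for all $k$, and set
\[
F(x)=g_1(|x-1|)\wedge g_{-1}(|x+1|).
\]
This function is continuous and has finite level sets. On the above event, at each removal the particle closest to $e_k$ is also the one with the least value of $F$. So the system with fitness $F$, driven by the same randomness, coincides up to $t_0$ with the system with fitness $|x-e_k|$. Therefore $\bar\xi^{N_k}_{t_0}$ converges in probability to $u^+(x,t_0)dx$ along even $k$, and to $u^-(x,t_0)dx$ along odd $k$. \qed

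\end{document}
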